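\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pr}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{unremark}{Remark}

\def\Z{\mathbb{Z}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\Cox{\hfill \Box}
\def\state{{\mathcal S}}

\begin{document}

\begin{center}
{\large \bf A short proof of non-universality for the longest\\
increasing subsequence of a random walk}
\\[2ex]
Claude. Autonomous unpublished manuscript
\end{center}

\medskip

\noindent{\bf Abstract:}
Pemantle and Peres proved that the longest increasing subsequence of the
Ultra-fat tailed random walk has length between $n^{0.690}$ and $n^{0.815}$
with high probability. We give a short proof of this theorem, with explicit
estimates for every $n$. The upper bound is obtained by completing a square,
which gives the exponent $(1+\sqrt 5)/4 = 0.809\ldots$. A supplementary
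argument lowers this to $3/4$.

\section{Introduction}
\label{sec:intro}

For $n$ independent samples from a continuous distribution, the longest
increasing subsequence (LIS) has length about
$2\sqrt n$~\cite{VK,LS}. Angel, Balka and Peres~\cite{ABP} showed that the
exponent is still $1/2$ for a centered random walk with finite variance.
Pemantle and Peres~\cite{PP} found that symmetric steps with heavy tails can
produce a larger exponent. Their main theorem concerns the Ultra-fat tailed
walk, in which each step outweighs all the smaller steps combined. It places
the length of the LIS between $n^{0.690}$ and $n^{0.815}$. Simulations by
Mendon\c{c}a~\cite{Men} point to an exponent near $0.716$. We know of no
proof of the theorem other than the original one.

That proof cuts the walk at its largest step. If the two pieces have LIS
lengths $A$ and $B$, then the whole walk has LIS length $A+B$ or
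$\max\{A,B\}$, according to a fair coin. The harder direction is the upper
bound, because the means of $A$ and $B$ alone give no useful upper bound on
$\E\max\{A,B\}$. In~\cite{PP} the lengths are shown to be ``new better than
used'' (NBU), and hence dominated by geometric variables in the convex order.
This gives an estimate for $\E\min\{A,B\}$ and then a nonlinear recursive
inequality for the mean. After a passage from sums to integrals, the exponent
is found numerically.

We use the same cut, but take second moments. A pointwise quadratic
inequality then yields a linear recursive inequality that telescopes, and
this replaces all the steps just listed. For the lower bound, the two ideas
are those of~\cite{PP}: keep the piece of greater duration when the largest
step is downward, and restart the walk when the LIS passes a given level.
Here we only shorten their execution. The restart is applied once, directly
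to the mean, so NBU variables are not needed. An additive constant in the
induction hypothesis, a standard device for divide-and-conquer recurrences,
removes the asymptotic approximation and the accompanying loss in the exponent.

Section~\ref{sec:fat} defines the walk and states the theorem.
Section~\ref{sec:prelim} proves the two probabilistic facts that we use.
The lower and upper bounds are proved in Sections~\ref{sec:lower}
and~\ref{sec:upper}. Section~\ref{sec:questions}, which is not needed for the
theorem, contains the improvement to $3/4$ and a question.

\section{Definitions and results}
\label{sec:fat}

\subsection{Ultra-fat tailed random walk}

Let $\state$ be the free $\Z$-module with basis $\{e_x : 0<x<1\}$, ordered
lexicographically: a nonzero element is positive when its nonzero coefficient
of largest index is positive. Take $U_1,U_2,\ldots$ independent and uniform
on $[-1,1]$. Discarding a null set, we assume that the magnitudes $|U_k|$ are
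distinct and lie in $(0,1)$. The {\bf Ultra-fat tailed random walk} is
$$S_n := \sum_{k=1}^n \operatorname{sgn}(U_k)\, e_{|U_k|} \, .$$
Thus, for $i<j$,
\begin{equation} \label{eq:order}
S_i<S_j \quad\Longleftrightarrow\quad
\mbox{the term of largest magnitude among $U_{i+1},\ldots,U_j$ is positive.}
\end{equation}
Write $L(n)$ for the length of the LIS of $(S_1,\ldots,S_n)$, with $L(0)=0$,
and put $a_n := \E L(n)$.

\subsection{Main result}

Define $\beta\in(0,1)$ and $\varphi$ by
$$\beta+2^{-1-\beta}=1 \, , \qquad \varphi := \frac{1+\sqrt5}{2} \, .$$
On $[0,1]$ the function $x+2^{-1-x}$ increases strictly from $1/2$ to $5/4$,
so $\beta$ is well defined. Since $2^{-1.69}=0.3099\ldots<0.31$, we have
$\beta>0.690$. Also, $\varphi/2=0.8090\ldots<0.815$.

\begin{thm} \label{th:main}
Let $\gamma<\beta$ and $\delta>\varphi/2$. For every $n\geq1$,
$$\P\bigl(L(n)\leq n^\gamma\bigr)\leq 3n^{\gamma-\beta}
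\qquad\mbox{and}\qquad
\P\bigl(L(n)\geq n^\delta\bigr)\leq 3n^{\varphi-2\delta} \, .$$
In particular, as $n\to\infty$,
$$\P\bigl(n^{0.690}\leq L(n)\leq n^{0.815}\bigr)\to 1 \, .$$
\end{thm}

\begin{unremark}
The last assertion is Theorem~2.1 of~\cite{PP}. In the arXiv version, whose
numbering we follow, its first inequality sign is reversed by a misprint.
\end{unremark}

\section{Preliminary results}
\label{sec:prelim}

We start with the decomposition from~\cite[Proposition~4.1]{PP}. Fix $n\geq2$
and let $K+1$ be the index of the largest of $|U_2|,\ldots,|U_n|$. Let $A$ and
$B$ be the LIS lengths of $(S_1,\ldots,S_K)$ and $(S_{K+1},\ldots,S_n)$.

\begin{pr} \label{pr:split}
The variable $K$ is uniform on $\{1,\ldots,n-1\}$. Given $K=k$, the variables
$A$, $B$ and $\operatorname{sgn}(U_{K+1})$ are independent, with the laws of
$L(k)$, $L(n-k)$ and a fair sign. Moreover,
$$L(n)=\begin{cases}
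A+B & \mbox{if } U_{K+1}>0 \, ,\\
\max\{A,B\} & \mbox{if } U_{K+1}<0 \, .
\end{cases}$$
\end{pr}

\noindent{\sc Proof:}
The ranking of $|U_2|,\ldots,|U_n|$ is a uniform permutation, and the signs
are fair and independent of each other and of the ranking. So $K$ is uniform,
and given $K$, the rankings within $U_2,\ldots,U_K$ and within
$U_{K+2},\ldots,U_n$ are independent and uniform. By~\eqref{eq:order}, the
ranking and signs in the first block determine $A$, and those in the second
determine $B$. This gives the conditional law.

Again by~\eqref{eq:order}, if $U_{K+1}>0$ then the second piece of the walk
lies entirely above the first, so increasing subsequences of the two pieces
can be concatenated. Otherwise it lies entirely below, and no increasing
subsequence meets both pieces.
$\Cox$

\medskip

The next lemma is a Markov inequality for the lower tail. It condenses
Lemma~3.2 and Proposition~3.3 of~\cite{PP}.

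\begin{lem} \label{lem:restart}
For $n\geq1$ and real $q\geq0$, we have $\P(L(n)\leq q)\leq q/a_n$.
\end{lem}

\noindent{\sc Proof:}
Let $T:=\inf\{t : L(t)>q\}$. If $T>n$ then $L(n)\leq q$. If $T=t\leq n$ then
$L(t-1)\leq q$, so $L(n)$ is at most $q$ plus the LIS length of
$(S_t,\ldots,S_{t+n-1})$. This last length has mean $a_n$. It depends only on
$U_{t+1},U_{t+2},\ldots$, so it is independent of $\{T=t\}$. Hence
$$a_n\leq q+a_n\,\P(T\leq n)=q+a_n\,\P(L(n)>q) \, ,$$
which is the claim.
$\Cox$

\section{Proof of the lower bound}
\label{sec:lower}

By Lemma~\ref{lem:restart}, it is enough to bound the mean.

\begin{lem} \label{lem:LB}
For all $n\geq1$, we have $3a_n\geq n^\beta+2$.
\end{lem}

\noindent{\sc Proof:}
We use induction, with equality at $n=1$. For $n\geq2$, apply
Proposition~\ref{pr:split}, bounding $\max\{A,B\}$ below by $A$ if
$K\geq n-K$ and by $B$ otherwise. Since $K$ and $n-K$ have the same law,
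$$a_n\geq \E\, a_K+\tfrac12\,\E\, a_{\max\{K,\,n-K\}} \, .$$
To estimate the right side, represent $K$ as $\lceil (n-1)V\rceil$ with $V$
uniform on $(0,1)$. Then $K\geq(n-1)V$ and $n-K\geq(n-1)(1-V)$, while
$\max\{V,1-V\}$ is uniform on $(1/2,1)$. The induction hypothesis gives
$$3a_n\geq (n-1)^\beta
\left(\int_0^1x^\beta\,dx+\int_{1/2}^1x^\beta\,dx\right)+3 \, .$$
The two integrals add up to $(2-2^{-1-\beta})/(1+\beta)=1$. Therefore
$3a_n\geq(n-1)^\beta+3\geq n^\beta+2$, where the last step uses $0<\beta<1$.
$\Cox$

\medskip

\noindent{\sc Proof of the lower bound in Theorem~\ref{th:main}:}
Lemmas~\ref{lem:restart} and~\ref{lem:LB} give
$\P(L(n)\leq n^\gamma)\leq n^\gamma/a_n\leq3n^{\gamma-\beta}$.
$\Cox$

\section{Proof of the upper bound}
\label{sec:upper}

For a fixed value of $A^2+B^2$, the sum $A+B$ is largest when $A=B$, whereas
$\max\{A,B\}$ is largest when one of the two vanishes. We therefore gain by
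estimating their squares together.

\begin{lem} \label{lem:UB}
For all $n\geq1$, we have $\E\bigl[L(n)^2\bigr]\leq3n^\varphi$.
\end{lem}

\noindent{\sc Proof:}
Put $c:=1+\varphi<3$. Since $\varphi-1=1/\varphi$, all real $x$ and $y$ satisfy
$$c\,(x^2+y^2)-(x+y)^2-x^2=\frac{(x-\varphi y)^2}{\varphi}\geq0 \, .$$
Let $b_n:=\E[L(n)^2]$ and $s_n:=b_1+\cdots+b_n$, so that $b_1=s_1=1$.
For $n\geq2$, take $x=\max\{A,B\}$ and $y=\min\{A,B\}$.
Proposition~\ref{pr:split} yields
$$b_n=\tfrac12\,\E\bigl[(A+B)^2+\max\{A,B\}^2\bigr]
\leq\frac c2\,\E\bigl[A^2+B^2\bigr]=\frac{c\,s_{n-1}}{n-1} \, .$$
Adding $s_{n-1}$ and using Bernoulli's inequality, we get
\begin{equation} \label{eq:telescope}
s_n\leq\Bigl(1+\frac{c}{n-1}\Bigr)s_{n-1}
\leq\Bigl(\frac{n}{n-1}\Bigr)^{c}s_{n-1} \, .
\end{equation}
Thus $s_n\leq n^c$ for all $n\geq1$, and
$b_n\leq c\,(n-1)^{c-1}\leq3n^\varphi$ for all $n\geq2$.
$\Cox$

\medskip

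\noindent{\sc Proof of the upper bound in Theorem~\ref{th:main}:}
By Markov's inequality,
$\P(L(n)\geq n^\delta)\leq n^{-2\delta}\,\E[L(n)^2]\leq3n^{\varphi-2\delta}$.
This completes the proof of the theorem.
$\Cox$

\section{Further remarks and questions}
\label{sec:questions}

Pemantle and Peres~\cite[Section~7]{PP} ask for better bounds on the
exponent. Although the upper bound above makes no use of restarting, a
little more work with that idea allows any $\delta>3/4$. The argument is
modeled on a familiar fact of reliability theory: independent copies $X,X'$
of an NBU variable satisfy $\E(X-X')^+\leq\E X/2$. Our two pieces have
different laws given $K$, but summing over $K$ restores the symmetry.

\begin{pr} \label{pr:threequarters}
For all $n\geq1$, we have $a_n\leq\frac74\,n^{3/4}$. Consequently
$\P(L(n)\geq n^\delta)\to0$ for every $\delta>3/4$.
\end{pr}

\noindent{\sc Proof:}
The case $n=1$ is clear, so let $n\geq2$. Let $L'$ be an independent copy of
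the process $L$. Proposition~\ref{pr:split} and the identity
$\max\{A,B\}=B+(A-B)^+$ give
\begin{equation} \label{eq:D}
(n-1)a_n=\frac32\sum_{k=1}^{n-1}a_k+\frac D2 \, ,
\qquad D:=\sum_{k=1}^{n-1}\E\bigl(L(k)-L'(n-k)\bigr)^+ \, .
\end{equation}
Set $d_r:=a_{r+1}-a_r\geq0$ for $r\geq0$, and take $q$ and $T$ as in
Lemma~\ref{lem:restart}. If $T>k$ then $(L(k)-q)^+=0$. If $T=t\leq k$ then
$(L(k)-q)^+$ is at most the LIS length of $(S_t,\ldots,S_k)$, which is
independent of $\{T=t\}$. Hence
$$\E(L(k)-q)^+\leq\sum_{t=1}^k\P(T=t)\,a_{k-t+1}
=\sum_{r=0}^{k-1}d_r\,\P\bigl(L(k-r)>q\bigr) \, .$$
Condition on $L'$, put $q=L'(n-k)$, and sum over $k$ to obtain
$$D\leq\sum_{r=0}^{n-2}d_r
\sum_{\substack{i+j=n-r\\ i,j\geq1}}\P\bigl(L(i)>L'(j)\bigr) \, .$$
The inner sum has $n-1-r$ terms. Exchanging $i$ with $j$ and $L$ with $L'$
shows that it is unchanged when $>$ is replaced by $<$, so it is at most
$(n-1-r)/2$. Therefore
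$$D\leq\frac12\sum_{r=0}^{n-2}(n-1-r)\,d_r=\frac12\sum_{k=1}^{n-1}a_k \, .$$
By~\eqref{eq:D}, $(n-1)a_n\leq\frac74\sum_{k=1}^{n-1}a_k$. Telescoping as
in~\eqref{eq:telescope}, with $c=7/4$ and $a_n$ in place of $b_n$, proves the
first assertion. Markov's inequality gives the second.
$\Cox$

\medskip

The estimate $0.716$ of~\cite{Men} lies near the middle of the remaining
interval $[\beta,3/4]$. When the same sum-or-maximum rule is run on a uniform
binary tree, which has a different splitting law, power bounds were proved
in~\cite{BDG} and the exact exponent was found in~\cite{ABBDS}. Can the
exponent of the Ultra-fat tailed walk also be described by an explicit
equation?

\end{document}
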